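\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\man}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the weighted local Weyl laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a self-adjoint elliptic pseudo-differential operator of order $m$, bounded from below, on a closed $n$-manifold. Rivera described the kernels $\sum_{0<\lambda_k\leq L}\lambda_k^{-s}e_k(x)\overline{e_k(y)}$ near the diagonal as $L\to+\infty$. At the critical exponent $s=n/m$, his proof uses singularity theory and requires an admissibility condition on the symbol of $A$. We give a short proof of these laws from the small-time parametrix for the wave group. The singularity theory is replaced by one application of the divergence theorem. This removes the admissibility condition and improves the critical remainder to $O(L^{-1/m}|x-y|^{-1})$, which is optimal in general. The proof covers derivatives, complex exponents and the interior of elliptic boundary problems.
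\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a simple proof of the weighted local Weyl laws of Rivera \cite{riv}. We first state them for real exponents on a closed manifold. The general statements are in Section \ref{s.results}.

Let $\man$ be a closed manifold of dimension $n\geq1$ with a smooth positive density $d\mu_\man$. Let $A$ be a symmetric classical elliptic pseudo-differential operator of order $m>0$ with positive principal symbol $\sigma_A$, for instance a positive elliptic differential operator. Let $(e_k)$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_k$. For $s\in\R$ and $L\geq1$, set
\[
K^s_L(x,y)=\sum_{0<\lambda_k\leq L}\lambda_k^{-s}e_k(x)\overline{e_k(y)}\,,\qquad \lambda=L^{1/m}\,.
\]
Throughout, we use coordinates centered at an arbitrary point of $\man$ in which $d\mu_\man$ is the Lebesgue measure. Below the critical exponent, the kernel has a scaling limit.

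\begin{theorem}\label{t.intro.1}
Let $\alpha,\beta\in\N^n$ and assume that $\gamma=n+|\alpha|+|\beta|-ms\geq1$. Set $\eta=1$ if $\gamma=1$ and $\eta=0$ otherwise. There is a neighborhood $V$ of $0$ with the following properties.
\begin{enumerate}
\item Uniformly for $w,x',y'\in V$ and $L\geq1$,
\begin{multline*}
(\partial_x^\alpha\partial_y^\beta K^s_L)\Big(w+\frac{x'}\lambda,w+\frac{y'}\lambda\Big)=\frac{\lambda^\gamma}{(2\pi)^n}\int_{\sigma_A(w,\xi)\leq1}e^{i\langle x'-y',\xi\rangle}\frac{(i\xi)^\alpha(-i\xi)^\beta}{\sigma_A(w,\xi)^s}\,d\xi\\
+O\big(\lambda^{\gamma-1}(1+\ln\lambda)^\eta\big)\,.
\end{multline*}
\item For each $\delta>0$, uniformly for $L\geq1$ and $x,y\in V$ with $|x-y|\geq\delta$, we have $\partial_x^\alpha\partial_y^\beta K^s_L(x,y)=O(\lambda^{\gamma-1})$.
\end{enumerate}
If $0<\gamma<1$, each estimate holds after subtracting from the kernel a bounded function independent of $L$.
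\end{theorem}

The last sentence corrects the statement in \cite{riv}, where this function is missing (see Remark \ref{r.constant}). For the critical case, let $S^*_x=\{\xi\,|\,\sigma_A(x,\xi)=1\}$, and let $\nu_x$ be the measure on $S_x^*$ for which $d\xi=\tau^{n-1}d\tau\,d\nu_x(\omega)$ when $\xi=\tau\omega$. Put
\[
g_A(x,y)=\frac{\nu_x(S^*_x)+\nu_y(S^*_y)}{2(2\pi)^n}\,,\qquad \ln_+=\max(\ln,0)\,.
\]

\begin{theorem}\label{t.intro.2}
Assume that $s=n/m$. There is a neighborhood $V$ of $0$ with the following properties.
\begin{enumerate}
\item Uniformly for $x,y\in V$ and $L\geq1$,
\[
K_L^s(x,y)=g_A(x,y)\big[\ln\lambda-\ln_+(\lambda|x-y|)\big]+O(1)\,.
\]
\item There is a bounded function $Q$ such that, uniformly for $\kappa,L\geq1$ and $x,y\in V$ with $|x-y|\geq\kappa/\lambda$,
\[
K_L^s(x,y)=-g_A(x,y)\ln|x-y|+Q(x,y)+O(\kappa^{-1})\,.
\]
It satisfies $Q(y,x)=\overline{Q(x,y)}$, and it is real if $A$ commutes with complex conjugation.
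\end{enumerate}
\end{theorem}

The case $s=0$ of Theorem \ref{t.intro.1} goes back to H\"ormander \cite{ho68}; for derivatives, see \cite{sava,gawe}. Rivera treated the critical case for the Laplacian on a surface in \cite{riv16a}, and general operators in \cite{riv16b,riv}. For $n\geq2$ he assumes that $\sigma_A$ is \textbf{$k_0$-admissible} for some $k_0\geq2$. This condition bounds the order of contact of $S^*_x$ with its tangent hyperplanes, and it holds with $k_0=m$ for differential operators. He obtains the remainder $O(\kappa^{-1/k_0})$, using the Malgrange preparation theorem and Colin de Verdi\`ere's uniform bounds for degenerate oscillatory integrals. We know of no later proof that avoids these tools. Our proof needs neither the tools nor the hypothesis, and it treats all dimensions at once. We do not use any result of \cite{riv}.

\subsection{An example: the Laplacian}

For the Laplacian of a Riemannian metric, $g_A=|S^{n-1}|/(2\pi)^n$. On a surface, $K^1_L$ is the covariance of the cut-off Gaussian Free Field of \cite{riv16a}. Theorem \ref{t.intro.2} shows that it differs from the Green function by $O(L^{-1/2}|x-y|^{-1})$ when $x,y\in V$ and $|x-y|\geq L^{-1/2}$. The bound in \cite{riv} is the square root of this one.

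\section{Statement of the main results}\label{s.results}

\subsection{General setting}\label{ss.setting}

We consider the two settings of \cite{riv}.
\begin{enumerate}
\item The manifold $\man$ is closed and $A$ is as in the introduction.
\item The manifold $\man$ is the interior of a compact manifold with boundary. The operator $A$ is an elliptic differential operator of even order $m$, with elliptic boundary conditions that make it self-adjoint and bounded from below.
\end{enumerate}
In both cases $\sigma_A>0$, and there is an orthonormal basis of smooth eigenfunctions $e_k$ with $\lambda_k\to+\infty$. By elliptic regularity, the eigenvalue counting function and the local $C^j$ norms of the $e_k$ grow at most polynomially with the eigenvalue. We set
\[
\mu_k=\max(\lambda_k,1)^{1/m}\,,\qquad p=\sigma_A^{1/m}\,.
\]
For $L\geq1$, the conditions $\lambda_k\leq L$ and $\mu_k\leq\lambda$ are equivalent.

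\subsection{H\"ormander's parametrix}

In the first setting, the operator $B$ defined by $Be_k=\mu_ke_k$ is a classical pseudo-differential operator of order one with principal symbol $p$, by Seeley's theorem \cite{see}. Our starting point is the following description of the distribution
\[
W(t,x,y)=\sum_ke^{-it\mu_k}e_k(x)\overline{e_k(y)}\,,
\]
which is the kernel of $e^{-itB}$. It is due to H\"ormander \cite[Section 3]{ho68}; see also \cite[Section 20]{shu} and \cite[Section 4.1]{sog}. The proof in \cite{riv} also starts from this parametrix.

\begin{theorem}[H\"ormander]\label{t.wave}
In the first setting, the following holds.
\begin{enumerate}
\item There are $\eps>0$ and an open neighborhood $U$ of $0$ such that, for $|t|<\eps$ and $x,y\in U$,
\begin{equation}\label{e.wave}
W(t,x,y)=\frac1{(2\pi)^n}\int_{\R^n}e^{i\psi(x,y,\xi)-itp(y,\xi)}q(t,x,y,\xi)\,d\xi+\text{a smooth function}\,.
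\end{equation}
The phase $\psi$ is real, smooth for $\xi\neq0$ and homogeneous of degree one in $\xi$, with
\begin{equation}\label{e.phase}
\psi(x,y,\xi)=\langle x-y,\xi\rangle+O(|x-y|^2|\xi|)\,.
\end{equation}
The amplitude $q$ is a classical symbol of order zero, smooth in $(t,x,y)$. Its leading homogeneous part equals $1$ when $t=0$ and $x=y$.
\item If $x$ and $y$ range in open sets with disjoint closures, then $W$ is smooth for $|t|$ small enough.
\end{enumerate}
\end{theorem}

The first point also holds in the second setting. This is known, but we include a short reduction to the closed case in Appendix \ref{s.boundary}.

The function $\psi-\langle x-y,\xi\rangle$ vanishes to second order on $x=y$, and hence so do its $\xi$-derivatives. We can therefore fix a closed ball $\Omega\subset U$ centered at $0$, of diameter at most $1$, such that
\begin{equation}\label{e.gradient}
|\partial_\xi\psi|\geq\tfrac12|x-y|\,,\qquad|\partial_\xi^2\psi|\leq C|x-y|^2\qquad\text{for }x,y\in\Omega,\ |\xi|=1\,.
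\end{equation}
Let $V$ be the open ball with the same center and half the radius.

\subsection{Weighted local Weyl laws}

Fix $z=z_1+iz_2\in\C$ and a function $f:\R\to\C$ with $f(t)=t^z$ for large $t$. Let
\[
K_L(x,y)=\sum_{\lambda_k\leq L}f(\lambda_k)e_k(x)\overline{e_k(y)}\,.
\]
Let $P$ be a differential operator of order $d$ in $(x,y)$. Its principal symbol $\sigma_P(x,y,\xi,\xi')$ is normalized so that $\partial_x^\alpha\partial_y^\beta$ has symbol $(i\xi)^\alpha(i\xi')^\beta$. Set
\[
\gamma=n+d+mz\,,\qquad\gamma_1=\operatorname{Re}\gamma\,.
\]
The next three theorems hold in both settings. They correspond to Theorems 2.3, 2.5 and 2.7 of \cite{riv}.\footnote{Numbering, and our comments on the statements, refer to the arXiv version of January 2018. We have not compared it with the journal text, whose abstract retains the condition on the symbol.}

\begin{theorem}\label{t.main.1}
Assume that $\gamma_1>0$. Set $\eta=1$ if $\gamma=1$ and $\eta=0$ otherwise.
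\begin{enumerate}
\item There is a bounded function $H$ on $\Omega\times\Omega$ such that, uniformly for $w,x',y'\in V$ and $L\geq1$, at the points $x=w+x'/\lambda$ and $y=w+y'/\lambda$,
\begin{multline*}
PK_L(x,y)=\frac{\lambda^\gamma}{(2\pi)^n}\int_{\sigma_A(w,\xi)\leq1}e^{i\langle x'-y',\xi\rangle}\sigma_A(w,\xi)^z\sigma_P(w,w,\xi,-\xi)\,d\xi\\
+H(x,y)+O\big(\lambda^{\gamma_1-1}(1+\ln\lambda)^\eta\big)\,.
\end{multline*}
\item For each $\delta>0$ there is a bounded function $H_\delta$ such that, uniformly for $L\geq1$ and $x,y\in\Omega$ with $|x-y|\geq\delta$,
\[
PK_L(x,y)=H_\delta(x,y)+O(\lambda^{\gamma_1-1})\,.
\]
\end{enumerate}
If $\gamma_1\geq1$, the remainders absorb $H$ and $H_\delta$, which can then be omitted.
\end{theorem}

\begin{theorem}\label{t.main.2}
Assume that $\gamma=0$. Let $Y$ be any Lipschitz function on $\Omega\times\Omega$ such that
\[
Y(y,y)=\int_{S^*_y}\sigma_P(y,y,\xi,-\xi)\,d\nu_y(\xi)\,.
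\]
\begin{enumerate}
\item Uniformly for $x,y\in\Omega$ and $L\geq1$,
\[
PK_L(x,y)=\frac{Y(x,y)}{(2\pi)^n}\big[\ln\lambda-\ln_+(\lambda|x-y|)\big]+O(1)\,.
\]
\item There is $Q\in L^\infty(\Omega\times\Omega)$ such that, uniformly for $\kappa,L\geq1$ and $x,y\in\Omega$ with $|x-y|\geq\kappa/\lambda$,
\[
PK_L(x,y)=-\frac{Y(x,y)}{(2\pi)^n}\ln|x-y|+Q(x,y)+O(\kappa^{-1})\,.
\]
\end{enumerate}
\end{theorem}

The coefficient $Y_P$ of \cite[Theorem 2.5]{riv} is smooth and has the required diagonal values, so it is one possible choice of $Y$.

\begin{theorem}\label{t.main.3}
Assume that $\gamma_1<0$. Then $K_L$ converges in $C^d(\Omega\times\Omega)$ to a function $K_\infty$, and $PK_L=PK_\infty+O(\lambda^{\gamma_1})$ uniformly on $\Omega\times\Omega$.
\end{theorem}

\begin{remark}\label{r.constant}
Theorems 1.1 and 2.3 of \cite{riv} omit $H$ and $H_\delta$ even when $0<\gamma_1<1$. They cannot be omitted in that range: the remainders tend to zero, whereas changing $f$ at one eigenvalue adds a fixed function to $K_L$. The problem also occurs for pure powers. Take $A=1-\partial_x^2$ on $\R/2\pi\mathbb Z$ and $s=1/4$. The leading term of $2\pi K_L^s(0,0)$ is $4L^{1/4}$. But $\sum_{k=1}^Nk^{-1/2}\leq2\sqrt N-1$, so $2\pi K_L^s(0,0)\leq4L^{1/4}-1$ for $L\geq2$.
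\end{remark}

\begin{remark}
The remainder $O(\kappa^{-1})$ is optimal in general. For the same operator and $s=1/2$, the kernel jumps by $\cos(k(x-y))/(\pi\sqrt{1+k^2})$ at $L=1+k^2$, for $k\geq1$. For fixed $x\neq y$, this is not $o(1/\lambda)$.
\end{remark}

\begin{proof}[Proof of Theorems \ref{t.intro.1} and \ref{t.intro.2}]
Take $f(t)=t^{-s}$ for $t>0$ and $f(t)=0$ otherwise. Apply Theorem \ref{t.main.1} with $P=\partial_x^\alpha\partial_y^\beta$, and Theorem \ref{t.main.2} with $P=Id$ and $Y=(2\pi)^ng_A$. Off the diagonal, $Q=\lim_LK^s_L+g_A\ln|x-y|$, so $Q$ inherits the symmetries of $K_L^s$. On the diagonal we set $Q=0$.
\end{proof}

\section{Heuristics and proof outline}

\subsection{Heuristics}

In the critical case, the model for $K_L$ is
\[
\int_{1\leq p(\xi)\leq\lambda}e^{i\langle x-y,\xi\rangle}p(\xi)^{-n}\,d\xi\,.
\]
Frequencies below $1/|x-y|$ do not oscillate, and they produce the logarithm. The difficulty is to control the higher frequencies. In \cite{riv}, the integral over each level set of $p$ is estimated separately. The phase has critical points on these sets, and their possible degeneracy is the reason for the admissibility condition.

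In the solid region between two level sets, however, the phase has no critical point: its gradient is $x-y$. Integrating by parts there bounds the contribution of the frequencies above $\tau$ by $C/(\tau|x-y|)$, whatever the shape of the level sets.

\subsection{Proof strategy}

Lemma \ref{l.parts} carries out this integration by parts. Proposition \ref{p.main} reduces $PK_L$, for every $z$, to integrals of the model type with homogeneous phase and amplitude. The theorems follow by integrating in polar coordinates.

The individual techniques are classical. The proof of Proposition \ref{p.main} is H\"ormander's Tauberian argument \cite{ho68}, with derivatives as in \cite{sava,gawe} and \cite[Appendix A]{riv}; we insert the weight directly into it. The splitting at frequency $1/|x-y|$ is taken from \cite{riv}, where an integration by parts is also used when $n=1$ (Lemma 4.4 there). The divergence theorem is the usual first step in estimating the Fourier transform of a domain, as in \cite{herz}. Our point is that here it suffices, in every dimension.

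\section{Preliminary results}

From now on, $x,y\in\Omega$, $r=|x-y|\leq1$ and $\lambda\geq1$. We abbreviate $p=p(y,\xi)$ and $\psi=\psi(x,y,\xi)$. All estimates are uniform in $x$, $y$ and $\lambda$.

A function of $(\lambda,x,y)$ is called \textbf{negligible} if it has the form $H(x,y)+O(\lambda^{\gamma_1-1})$, with $H$ bounded and independent of $\lambda$. We write $F\approx G$ if $F-G$ is negligible. For $b(x,y,\xi)$ smooth for $\xi\neq0$ and homogeneous in $\xi$, possibly of complex degree, we set
\[
I_b(\tau_1,\tau_2)=\int_{\tau_1\leq p\leq\tau_2}e^{i\psi}\,b\,d\xi\,.
\]

\subsection{Integration by parts}

\begin{lemma}\label{l.parts}
Let $b$ be homogeneous of degree $\beta-n$, where $\beta\in\C$.
\begin{enumerate}
\item If $\beta=0$, then $|I_b(\tau_1,\tau_2)|\leq C/(r\tau_1)$ for $r>0$ and $0<\tau_1\leq\tau_2$.
\item If $\operatorname{Re}\beta\leq\gamma_1$ and $\delta>0$, then $I_b(1,\lambda)\approx0$ on the set $r\geq\delta$.
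\end{enumerate}
\end{lemma}

\begin{proof}
The vector field $X=-i\,\partial_\xi\psi/|\partial_\xi\psi|^2$ is homogeneous of degree zero in $\xi$ and satisfies $X\cdot\partial_\xi e^{i\psi}=e^{i\psi}$. By \eqref{e.gradient}, $X$ and $\partial_\xi X$ are $O(1/r)$ on the unit sphere. The divergence theorem in $\xi$ gives
\begin{equation}\label{e.parts}
I_b(\tau_1,\tau_2)=\Gamma(\tau_2)-\Gamma(\tau_1)-I_{\dv(bX)}(\tau_1,\tau_2)\,,
\end{equation}
where $\Gamma(\tau)$ is the outward flux of $e^{i\psi}bX$ through $\{p=\tau\}$. This hypersurface has area $O(\tau^{n-1})$, so
\[
\Gamma(\tau)=O\big(r^{-1}\tau^{\operatorname{Re}\beta-1}\big)\,,\qquad\dv(bX)=O\big(r^{-1}|\xi|^{\operatorname{Re}\beta-1-n}\big)\,.
\]
If $\beta=0$, each of the three terms in \eqref{e.parts} is $O(1/(r\tau_1))$. This proves the first point.

On the set $r\geq\delta$, the terms $\Gamma(\lambda)$ and $\Gamma(1)$ are negligible, and $\dv(bX)$ is again smooth and homogeneous, of degree one less than $b$. Apply \eqref{e.parts} $N$ times, with $N\geq1$ and $N>\operatorname{Re}\beta$. The remaining integral converges absolutely as $\lambda\to+\infty$, with tail $O(\lambda^{\operatorname{Re}\beta-N})$. Hence it is negligible too.
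\end{proof}

\subsection{Smoothing a truncated power}

\begin{lemma}\label{l.cut}
Let $\phi$ range in a bounded subset of the Schwartz space $\mathcal S(\R)$, and fix integers $J,N\geq1$. Uniformly for $\mu,\lambda\geq1$,
\begin{multline*}
\int_1^\lambda\tau^{mz}\phi(\tau-\mu)\,d\tau=\one_{\mu\leq\lambda}\Big[\sum_{j<J}\binom{mz}{j}\mu^{mz-j}\int_\R\theta^j\phi(\theta)\,d\theta+E_\phi(\mu)\Big]\\
+O\big(\lambda^{mz_1}(1+|\lambda-\mu|)^{-N}\big)\,,
\end{multline*}
where $E_\phi(\mu)=O(\mu^{mz_1-J})$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Define $E_\phi$ so that the bracket equals $\int_1^\infty\tau^{mz}\phi(\tau-\mu)\,d\tau$. The last term is then, up to sign, the integral over those $\tau\geq1$ that are separated from $\mu$ by $\lambda$. For such $\tau$,
\[
|\tau-\mu|\geq\max(|\tau-\lambda|,|\lambda-\mu|)\,,\qquad\tau^{mz_1}\leq\lambda^{mz_1}(1+|\tau-\lambda|)^{m|z_1|}\,.
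\]
The rapid decay of $\phi$ gives the stated bound. To bound $E_\phi$, integrate against $|\phi(\theta)|$ the inequality
\[
\Big|\one_{\mu+\theta\geq1}(\mu+\theta)^{mz}-\sum_{j<J}\binom{mz}j\mu^{mz-j}\theta^j\Big|\leq C\mu^{mz_1-J}(1+|\theta|)^M\,,
\]
where $M$ is a large constant. If $\mu\geq2$ and $|\theta|\leq\mu/2$, this inequality is Taylor's formula. Otherwise $1\leq\mu\leq2(1+|\theta|)$, and it holds for each term separately.
\end{proof}

\section{Reduction to homogeneous integrals and proof of Theorem \ref{t.main.3}}

\begin{proposition}\label{p.main}
Let $z\in\C$, and let $J\geq1$ be an integer with $J>\gamma_1$. There are functions $b_0,\dots,b_{J-1}$, smooth for $\xi\neq0$, with $b_j$ homogeneous of degree $\gamma-j-n$, such that
\[
PK_L\approx\sum_{j<J}I_{b_j}(1,\lambda)\,,\qquad b_0(y,y,\xi)=\frac{\sigma_A(y,\xi)^z\,\sigma_P(y,y,\xi,-\xi)}{(2\pi)^n}\,.
\]
\end{proposition}

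\begin{proof}
Write $c_k(x,y)=P\big[e_k(x)\overline{e_k(y)}\big]$.

\smallskip
\emph{Step 1: the smoothed spectral measure.} Applying $P$ to \eqref{e.wave} gives, for $|t|<\eps$,
\[
\sum_ke^{-it\mu_k}c_k=\int e^{i\psi-itp}a(t,x,y,\xi)\,d\xi+\text{a smooth function}\,,
\]
where $a$ is a classical symbol of order $d$. After changing the smooth term, we may assume that $a=0$ for $p\leq1$. By \eqref{e.phase}, $\partial_{x,y}\psi=(\xi,-\xi)$ when $x=y$. Hence the leading part $a_0$ of $a$ satisfies
\[
a_0(0,y,y,\xi)=(2\pi)^{-n}\sigma_P(y,y,\xi,-\xi)\,.
\]
Let $\rho\in\mathcal S(\R)$ be such that $\hat\rho(t)=\int e^{-it\theta}\rho(\theta)\,d\theta$ has compact support in $]-\eps,\eps[$. Testing against $\hat\rho(t)e^{it\tau}/2\pi$, we obtain
\begin{equation}\label{e.smooth}
\sum_k\rho(\tau-\mu_k)c_k=\int_{p\geq1}e^{i\psi}R(\tau-p,\xi)\,d\xi+h(\tau)\,,\qquad R(\theta,\xi)=\frac1{2\pi}\int e^{it\theta}\hat\rho(t)a(t,x,y,\xi)\,dt\,.
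\end{equation}
The functions $h$ and $p^{-d}R(\cdot,\xi)$ stay in a bounded subset of $\mathcal S(\R)$ as $x,y,\xi$ vary.

\smallskip
\emph{Step 2: unit spectral windows.} In polar coordinates one sees that, for $\tau\geq1$ and $N>n+d$,
\begin{equation}\label{e.shell}
\int_{p\geq1}(1+|\tau-p|)^{-N}p^d\,d\xi=O(\tau^{n+d-1})\,.
\end{equation}
So the right hand side of \eqref{e.smooth} is $O(\tau^{n+d-1})$. Choose $\rho\geq0$ with $\rho\geq1$ on $[-1,1]$. For instance, take a large multiple of $|\phi|^2$, where $\hat\phi\geq0$ is a bump function supported close to $0$. Using this bound for the operator $\partial_x^\alpha\partial_y^\alpha$ at $x=y$, we get
\[
\sum_{|\mu_k-\tau|\leq1}|\partial^\alpha e_k(x)|^2=O(\tau^{n-1+2|\alpha|})\,.
\]
The operator $P$ is a combination, with smooth coefficients, of the $\partial_x^\alpha\partial_y^\beta$ with $|\alpha|+|\beta|\leq d$. The Cauchy--Schwarz inequality therefore gives
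\begin{equation}\label{e.window}
\sum_{|\mu_k-\tau|\leq1}|c_k|=O(\tau^{n+d-1})\,.
\end{equation}

\smallskip
\emph{Step 3: inserting the weight.} Now choose $\rho$ with $\hat\rho=1$ near $0$. Then $\int\rho=1$, the higher moments of $\rho$ vanish, and
\[
\int\theta^jR(\theta,\xi)\,d\theta=(i\partial_t)^ja(0,x,y,\xi)\,.
\]
Multiply \eqref{e.smooth} by $\tau^{mz}$ and integrate over $[1,\lambda]$. The contribution of $h$ is negligible. Apply Lemma \ref{l.cut}, with $N>n+d$, to $(\phi,\mu)=(\rho,\mu_k)$ on the left and to $(\phi,\mu)=(p^{-d}R(\cdot,\xi),p)$ on the right. By \eqref{e.window} and \eqref{e.shell}, the $O$ terms of the lemma add up to $O(\lambda^{mz_1+n+d-1})=O(\lambda^{\gamma_1-1})$ on each side.

On the left, $\mu_k^{mz}=f(\lambda_k)$ for all but finitely many $k$. On the right, we expand the classical symbol
\[
\sum_{j<J}\binom{mz}jp^{mz-j}(i\partial_t)^ja(0,x,y,\xi)
\]
into its first $J$ homogeneous terms $b_j$ and a remainder. In particular $b_0=p^{mz}a_0|_{t=0}$, as required. We arrive at
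\[
PK_L+\sum_{\mu_k\leq\lambda}E_kc_k\approx\sum_{j<J}I_{b_j}(1,\lambda)+\int_{1\leq p\leq\lambda}e^{i\psi}E(x,y,\xi)\,d\xi\,,
\]
where $E_k=O(\mu_k^{mz_1-J})$ and $E=O(p^{mz_1+d-J})$ are independent of $\lambda$. Since $J>\gamma_1$, the last integral converges absolutely as $\lambda\to+\infty$, and by \eqref{e.window} so does the sum over $k$. Both have tails $O(\lambda^{\gamma_1-J})$, so both are negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main.3}]
Summing \eqref{e.window} over unit windows gives $\sum_{\mu_k>\lambda}|f(\lambda_k)c_k|=O(\lambda^{\gamma_1})$. The same bound holds for every operator of order at most $d$ in place of $P$.
\end{proof}

\section{Proof of Theorems \ref{t.main.1} and \ref{t.main.2}}

\begin{proof}[Proof of Theorem \ref{t.main.1}]
The second point follows from Proposition \ref{p.main} and the second point of Lemma \ref{l.parts}.

For the first point, note that $x,y\in\Omega$ and that $r$, $|x-w|$ and $|y-w|$ are at most $1/\lambda$. In particular $e^{i\psi}=1+O(|\xi|/\lambda)$. For $j\geq1$, polar coordinates give
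\[
I_{b_j}(1,\lambda)=\int_{S^*_y}b_j\,d\nu_y\int_1^\lambda\tau^{\gamma-j-1}\,d\tau+O\Big(\frac1\lambda\int_1^\lambda\tau^{\gamma_1-j}\,d\tau\Big)\,.
\]
The remainder is $O(\lambda^{\gamma_1-1})$, because $j\geq1$ and $\gamma_1>0$. The first integral in $\tau$ equals $(\lambda^{\gamma-j}-1)/(\gamma-j)$ if $\gamma\neq j$, and $\ln\lambda$ if $\gamma=j$. It is thus negligible unless $\gamma=j=1$, which accounts for $\eta$.

Since $\gamma_1>0$, the integral $I_{b_0}(0,1)$ is a bounded function of $(x,y)$. Therefore
\[
I_{b_0}(1,\lambda)\approx I_{b_0}(0,\lambda)=\lambda^\gamma\int_{p(y,\xi)\leq1}e^{i\lambda\psi(x,y,\xi)}b_0(x,y,\xi)\,d\xi\,.
\]
By \eqref{e.phase} and the smoothness of $b_0$,
\[
\lambda\psi=\langle x'-y',\xi\rangle+O(|\xi|/\lambda)\,,\qquad b_0(x,y,\xi)=b_0(w,w,\xi)+O(|\xi|^{\gamma_1-n}/\lambda)\,.
\]
Moreover, the sets $\{p(y,\cdot)\leq1\}$ and $\{p(w,\cdot)\leq1\}$ differ by a set of volume $O(1/\lambda)$ contained in a fixed annulus. Replacing the phase, the amplitude and the domain accordingly costs $O(\lambda^{\gamma_1-1})$ and yields the stated main term.
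\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main.2}]
Proposition \ref{p.main} with $J=1$ gives
\begin{equation}\label{e.crit}
PK_L=I_{b_0}(1,\lambda)+H+O(1/\lambda)\,,
\end{equation}
where $H$ is bounded and $b_0$ is homogeneous of degree $-n$. Let $\Lambda=\min(\lambda,1/r)$, with $\Lambda=\lambda$ if $r=0$. Then $\Lambda\geq1$, $r\Lambda\leq1$ and $\ln\Lambda=\ln\lambda-\ln_+(\lambda r)$.

For $p\geq1$ we have $e^{i\psi}b_0(x,y,\xi)=b_0(y,y,\xi)+O(r|\xi|^{1-n})$. Integrating in polar coordinates,
\[
I_{b_0}(1,\Lambda)=\frac{Y(y,y)}{(2\pi)^n}\ln\Lambda+O(r\Lambda)=\frac{Y(x,y)}{(2\pi)^n}\ln\Lambda+O(1)\,.
\]
The remaining part $I_{b_0}(\Lambda,\lambda)$ vanishes unless $\Lambda=1/r$, and in that case it is $O(1)$ by Lemma \ref{l.parts}. This proves the first point.

Now let $r>0$. By Lemma \ref{l.parts}, $|I_{b_0}(\lambda,\lambda')|\leq C/(r\lambda)$ for all $\lambda'\geq\lambda$. Together with \eqref{e.crit}, this shows that $PK_L(x,y)$ has a limit $G(x,y)$ as $L\to+\infty$, and that
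\[
PK_L(x,y)=G(x,y)+O\Big(\frac1{r\lambda}\Big)\,.
\]
Letting $L\to+\infty$ in the first point shows that $Q=G+(2\pi)^{-n}Y\ln r$ is bounded. Since $r\lambda\geq\kappa$ in the second point, the proof is complete.
\end{proof}

\appendix

\section{The parametrix for boundary problems}\label{s.boundary}

We prove the first point of Theorem \ref{t.wave} in the second setting of Subsection \ref{ss.setting}. In \cite{riv} this fact is quoted from work of Vassiliev; see also \cite{sava}. The argument below uses the representation of functions of an operator through its wave group, as in \cite{str}.

View a coordinate ball around $0$ as a subset of a flat torus, with positive Laplacian $\Delta$. Let $\chi_0$ be a real cut-off function supported in this ball and equal to $1$ on a smaller ball $U_1$ around $0$. The operator
\[
\tilde A=\chi_0A\chi_0+(1-\chi_0)\Delta^{m/2}(1-\chi_0)
\]
on the torus belongs to the first setting and agrees with $A$ on $U_1$. Let $\tilde B$ and $\tilde W$ be the associated objects. It suffices to show that $W-\tilde W$ is smooth near $(0,0,0)$.

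Take a real $\chi\in C^\infty_c(U_1)$ equal to $1$ near the closure of a ball $U_2$ around $0$, and let $Z=\supp d\chi$. By the second point of Theorem \ref{t.wave}, there is $\eps>0$ such that $u=\tilde W(t,\cdot,y)$ is smooth in $(t,x,y)$ for $|t|<2\eps$, $x$ near $Z$ and $y\in U_2$. From now on $|t|<\eps$ and $y\in U_2$, and estimates are locally uniform. The coefficients $u_k(t,y)=\langle\chi u,e_k\rangle$ are smooth functions, and $u_k(0,y)=\overline{e_k(y)}$.

Fix a smooth function $\vartheta$ equal to $0$ on $]-\infty,1/2]$ and to $1$ on $[1,+\infty[$. For $\lambda_k\geq1$, set
\[
T_k(\tau)=\frac{\vartheta(\tau)}{\sum_{j=0}^{m-1}\tau^j\mu_k^{m-1-j}}\,,\qquad v_k=T_k(\tilde B)u=\frac1{2\pi}\int\hat T_k(t')\,\tilde W(t-t',\cdot,y)\,dt'\,.
\]
We have $|T_k^{(j)}(\tau)|\leq C_j(1+|\tau|)^{-j}$ uniformly in $k$. So $\hat T_k$ is the sum of a bounded family of distributions supported in a fixed compact subset of $]-\eps,\eps[$ and a bounded family of Schwartz functions. The first part only involves times for which $u$ is smooth near $Z$. The second part gives Schwartz functions of $\tilde B$, which have smooth kernels. Hence the $v_k$ are bounded in $C^\infty$, as functions of $(t,x,y)$, for $x$ near $Z$.

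By the choice of $T_k$, we have $(i\partial_t-\mu_k)u=(\tilde B-\mu_k)u=(\tilde B^m-\lambda_k)v_k$. Since $\langle(A-\lambda_k)\chi v_k,e_k\rangle=0$, it follows that
\[
(i\partial_t-\mu_k)u_k=\langle F_k,e_k\rangle\,,\qquad F_k=[\chi,A]v_k+\chi(\tilde B^m-\tilde A)v_k\,.
\]
The coefficients of $[\chi,A]$ are supported in $Z$, and $\tilde B^m-\tilde A$ is a finite combination of eigenprojections of $\tilde A$. So the $F_k$ are bounded in $C^\infty$ and supported, in $x$, in $\supp\chi$. For every $N$, therefore,
\[
\langle F_k,e_k\rangle=\lambda_k^{-N}\langle A^NF_k,e_k\rangle=O(\lambda_k^{-N})\,,
\]
and the same holds for all derivatives in $(t,y)$. Solving the differential equation for $u_k$ shows that $u_k-e^{-it\mu_k}\overline{e_k(y)}$ and all its derivatives are $O(\mu_k^{-N})$ for every $N$. By the polynomial bounds recalled in Subsection \ref{ss.setting}, the series
\[
\chi(x)\tilde W(t,x,y)-W(t,x,y)=\sum_k\big(u_k(t,y)-e^{-it\mu_k}\overline{e_k(y)}\big)e_k(x)
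\]
converges in $C^\infty$. Since $\chi=1$ on $U_2$, this proves the claim. \qed

\end{document}
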